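\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\def\pr{{\bf Proof :}~}
\def\epr{\hfill {\bf QED}\medskip}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\Sp{{\rm Sp}}
\def\GaL{\Gamma{\rm L}}
\def\Sym{{\rm Sym}}

\begin{document}

\title{On the small conjugacy classes of finite solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite solvable group with Fitting subgroup $F(G)$. We show that
the normal closure of any element $x \notin Z(F(G))$ contains a nonidentity
element of $Z(F(G))$ whose conjugacy class is smaller than that of $x$.
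Hence, if $Z(G)=1$, then the noncentral classes of least size lie in
$Z(F(G))$. This proves a conjecture of Moret\'o. We attach to $x$ a normal
$p$-subgroup, called a hook, whose commutators turn the problem into one about
linear actions of $C_G(x)$. The linear problem is solved by showing that for a
solvable group acting on a finite $\F_p$-space $W$, every nonzero quotient of
the exterior square or of a truncated symmetric power of $W$ has a nonzero orbit
of size less than $|W|$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $G$ be a finite group and $p$ a prime. We write $F(G)$ for the Fitting
subgroup of $G$, $O_p(G)$ for its largest normal $p$-subgroup and $x^G$ for the
conjugacy class of $x \in G$. A noncentral element is \emph{small} if its class
has the least size among the noncentral classes, and $M(G)$ denotes the subgroup
generated by the small elements.

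The study of $M(G)$ goes back to Ishikawa's theorem \cite{Ish} that a $p$-group
with two class sizes has nilpotency class at most $3$. Mann \cite{Mann06} showed
that $M(G)$ has class at most $3$ in every $p$-group. Isaacs \cite{Isaacs}
obtained the same conclusion for every group with a self-centralizing abelian
normal subgroup, and further classes of solvable groups were treated by Mann
\cite{Mann08}. An account of these results can be found in \cite{CC}.

Solvability alone does not make $M(G)$ nilpotent: the binary octahedral group of
order $48$ is generated by its small elements. Moret\'o conjectured that this
cannot happen when the center is trivial, and more precisely that in a solvable
group with $Z(G)=1$ every small element lies in $Z(F(G))$. The conjecture was
recorded in 2009 by Yadav \cite[Conjecture A]{Yadav}, who gave two equivalent
forms and verified it under additional hypotheses on $F(G)$. According to the
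recent paper \cite{Div}, Moret\'o has proved it when the least noncentral class
size is a prime, and when all chief factors have rank at most two. It is also
shown in \cite{Div} that $M(G) \le F(G)$ if the least noncentral class size
divides all the others. In this paper we prove the conjecture in general.

Our terminology is taken from the construction of characters of Sylow subgroups of
Chevalley groups by Himstedt, Le and Magaard \cite{HLM}. They attach to a root a
\emph{hook}, which typically acts as a special group and which consists of an
\emph{arm} and a \emph{leg} of equal size, paired into the center by commutation.
Their reduction lemma \cite[Lemma~2.1]{HLM} removes the arm and the leg and leaves
a problem on a subquotient. We use the same terms with a conjugacy class in
place of a character. A hook for $x$ is a normal $p$-subgroup $P$ which is minimal
subject to $[P,x]\neq 1$. Its arm is the coset space $P/C_P(x)$ and its leg is the
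set of commutators $[x,g]$ with $g \in P$. The size of the arm is a factor of
$|x^G|$. An element $z \in Z(P)$ does not pay this factor, and pays instead the
size of its orbit under $C_G(x)$. So we have to find $z \neq 1$ whose orbit is
shorter than the arm.

If $P$ is abelian, then any nonidentity element of the leg will do. This
observation, and the count behind it, are due to Isaacs \cite[Lemma~1]{Isaacs};
see also the extension in \cite{Yadav}. If $P$ is not abelian, then we push the leg
into $Z(P)$ by commuting it with the arm. The elements so obtained depend on
several elements of the arm, and it is not clear that any of them has a short
orbit. This is the point at which solvability is needed. Our main results are as
follows.

\begin{thm} \label{thm:main}
Let $G$ be a finite solvable group with $Z(G)=1$. Then every small element of $G$
lies in $Z(F(G))$. In particular, $M(G)$ is abelian.
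\end{thm}

\begin{thm} \label{thm:descent}
Let $G$ be a finite group and let $x \in G$ be an element which does not centralize
$O_p(G)$. If $C_G(x)$ is solvable, then there is
$1 \neq z \in O_p(G) \cap \la x^G \ra$ with
\[
|z^G| < |x^G|.
\]
If $G$ is solvable, then $z$ can be chosen in $Z(O_p(G))$.
\end{thm}

For a finite $\F_p$-space $W$ let
\[
T(W) = \bigoplus_{r \ge 0} T^r(W) := \Sym(W)/(v^p \mid v \in W)
\]
be its truncated symmetric algebra. The modules which a hook produces in $Z(P)$
are quotients of $\Lambda^2 W$ or of $T^r(W)$, where $|W|$ is at most the size of
the arm. Theorem~\ref{thm:descent} is therefore a consequence of the next result.

\begin{thm} \label{thm:linear}
Let $K$ be a finite solvable group and $W \neq 0$ a finite $\F_pK$-module. Then
every nonzero quotient module of $\Lambda^2W$ or of $T^r(W)$, $r \ge 0$, contains a
nonzero vector whose $K$-orbit has size less than $|W|$.
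\end{thm}

The bound is attained by a Singer cycle acting on $T^1(W)=W$. Neither
Theorem~\ref{thm:descent} nor Theorem~\ref{thm:linear} holds without solvability;
see Remark~\ref{rem:nonsolv}. Theorem~\ref{thm:descent} makes no assumption on the
center, and so we also have

\begin{cor} \label{cor:main}
Let $G$ be a finite solvable group.
\begin{enumerate}
\item[(a)] If $1 \neq N \unlhd G$, then the nonidentity elements of $N$ whose
  $G$-class has least size lie in $Z(F(G))$.
\item[(b)] If $p$ does not divide $|Z(G)|$, then $M(G)$ centralizes $O_p(G)$.
\item[(c)] If $V$ is a finite $\F_pG$-module, then the nonzero vectors of $V$ whose
  orbit has least size are fixed by $O_p(G)$.
\end{enumerate}
\end{cor}

Theorem~\ref{thm:linear} reduces to wreath products $H \wr A$, where $H$ is a
primitive solvable linear group and $A$ is a solvable permutation group. For most
$H$ it is enough to know the order of $A$. This is not so for $\GL_2(3)$ and for
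one subgroup of $\GL_4(3)$, where we have to look at the orbits of $A$ on colorings.
No computer calculations are used.

The paper is organized as follows. Section~\ref{sec:nota} contains the notation, the
reduction lemma and the order bounds which we quote. Hooks are analyzed in
Section~\ref{sec:hooks}. In Section~\ref{sec:bounded} we reduce
Theorem~\ref{thm:linear} to a property of primitive groups. This property is
established for semilinear groups in Section~\ref{sec:semi} and for the other
primitive groups, up to three exceptions, in Section~\ref{sec:prim}. The exceptions
are treated in Section~\ref{sec:exc}, which ends with the proofs of the results
stated above.

\section{Notation and a reduction lemma} \label{sec:nota}

\subsection{Group theoretic setting}

All groups are finite, and $[x,g]=x^{-1}x^g$. If a group $C$ acts on a set
containing $z$, then $z^C$ is the orbit of $z$. The following lemma compares two
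class sizes after the arm has been removed. It is the count used in
\cite[Lemma~1]{Isaacs}.

\begin{lem} \label{lem:red}
Let $P \unlhd G$, $x \in G$ and $C:=C_G(x)$. If $z \in Z(P)$ satisfies
$|z^C| < |P:C_P(x)|$, then $|z^G|<|x^G|$.
\end{lem}

\pr
We have $|x^G| = |G:CP| \cdot |P:C_P(x)|$. Since $P$ centralizes $z$, we also have
$|z^G| \le |G:CP| \cdot |z^{CP}| = |G:CP| \cdot |z^C|$.
\epr

\subsection{Linear setting}

We fix an algebraic closure $k$ of $\F_p$. For $s$ prime to $p$ let
$\mu_s \le k^\times$ be the group of $s$-th roots of unity. A primitive linear group
is understood to be irreducible.

Let $W$ be an $\F_p$-space with basis $v_1,\dots,v_m$. The monomials in the $v_i$
with all exponents less than $p$ form a basis of $T(W)$, and the formation of
$T(W)$ commutes with extension of scalars. If $p=2$, then $T^2(W)=\Lambda^2W$. Let
$J$ be the augmentation ideal of the group algebra $\F_p[W]$. Sending $v \in W$ to
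the class of $v-1$ in $J/J^2$ gives $\GL(W)$-isomorphisms
\begin{equation} \label{eq:gr}
T^r(W) \cong J^r/J^{r+1} \qquad (r \ge 0).
\end{equation}

We use the following bounds. Part (a) is due to Dixon \cite{Dixon}, and part (b) to
P\'alfy and Wolf; see \cite[Theorem~3.5]{MW}. Part (c) follows from (b).

\begin{thm} \label{thm:orders}
Let $A$ be a solvable group.
\begin{enumerate}
\item[(a)] If $A \le S_n$, then $|A| \le 24^{(n-1)/3} \le 3^{n-1}$.
\item[(b)] If $A$ acts faithfully and completely reducibly on a finite module
  $V \neq 0$, possibly of mixed characteristic, then $|A| \le |V|^{9/4}/2$.
\item[(c)] If $A$ is a primitive permutation group of degree $m$, then $m$ is a
  prime power and $|A| \le m^{13/4}$.
\end{enumerate}
\end{thm}

For $m=5,7,8,9$ the largest primitive solvable groups of degree $m$ have orders
$20$, $42$, $168$, $432$, respectively.

\section{Hooks} \label{sec:hooks}

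In this section $x$ is an element of a finite group $G$. We set $C:=C_G(x)$ and
$X:=\la x^G\ra$.

\begin{defn}
A \emph{hook} for $x$ is a normal $p$-subgroup $P$ of $G$ which is minimal among the
normal $p$-subgroups of $G$ not centralized by $x$.
\end{defn}

Let $P$ be a hook and $Q:=C_P(X)$. Every normal subgroup of $G$ which is properly
contained in $P$ is centralized by $x$, hence by $X$, and so lies in $Q$. Therefore
$P/Q$ is a chief factor of $G$, and in particular it is elementary abelian. For the
same reason either $[P,X]=P$ or $[P,X] \le Q$.

\begin{prop} \label{prop:hook}
Let $P$ be a hook for $x$. Then at least one of the following holds:
\begin{enumerate}
\item[(a)] There is $1 \neq z \in Z(P)\cap X$ with $|z^C|<|P:C_P(x)|$.
\item[(b)] There is an $\F_pC$-module $W \neq 0$ with $|W| \le |P:C_P(x)|$ such that
  $Z(P) \cap X$ has a nontrivial $C$-invariant subgroup which is isomorphic to a
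  quotient module of $\Lambda^2W$ or of some $T^r(W)$.
\end{enumerate}
\end{prop}

\pr
Suppose first that $P$ is abelian. Then the leg $\{[x,g] \mid g \in P\}$ is a
$C$-invariant subgroup of $P \cap X$ of order $|P:C_P(x)|>1$, and each of its
nonidentity elements satisfies (a). From now on let $P$ be nonabelian and write
$V:=P/Q$.

\medskip

\emph{Case 1: $[P,X]=P$.} Here $P \le X$, so that $Q \le Z(P)$. As $Z(P)<P$ we get
$Q=Z(P)$. We write $V$ and $Q$ additively. Commutation gives a nondegenerate
alternating $G$-equivariant map $\beta: V \times V \to Q$. The element $x$ acts
nontrivially on $V$, since otherwise $[P,X] \le Q$. So $W:=V/C_V(x)$ is a nonzero
$\F_pC$-module, and $|W| \le |P:C_P(x)|$. Put
\[
\gamma(u,v):=\beta(u^x-u,\,v) \qquad (u,v \in V).
\]
Clearly $\gamma(u,v)=0$ for $u \in C_V(x)$. The same holds for $v \in C_V(x)$,
because $x$ centralizes $Q$ and therefore $\beta(u^x,v)=\beta(u^x,v^x)=\beta(u,v)$.
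Thus $\gamma$ induces a $C$-equivariant biadditive map $W \times W \to Q$. It is
nonzero since $\beta$ is nondegenerate.

If $z:=\gamma(u,u) \neq 0$ for some $u \in W$, then $|z^C| \le |u^C| < |W|$ and (a)
holds. Otherwise $\gamma$ is alternating. Then its values generate a nonzero
quotient of $\Lambda^2W$ inside $Z(P) \le X$, and (b) holds.

\medskip

\emph{Case 2: $R:=[P,X] \le Q$.} Here $R \le X \cap Q$, so $R$ is centralized by both
$X$ and $Q$. Hence $Y:=\la x\ra R$ is an abelian group which is normalized by $P$ and
by $C$ and is centralized by $Q$. We regard $Y$ as a $\Z[V]$-module. Set
$W:=P/C_P(x)$. This is a nonzero quotient of the $\F_pC$-module $V$. As $V$ is
abelian, the submodule of $Y$ generated by $x$ is a $\Z[W]$-module.

Let $I$ be the augmentation ideal of $\Z[W]$ and define $\theta: I \to R$ by
$\theta(\alpha):=x\alpha$. The map $\theta$ is nonzero and commutes with the actions
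of $W$ and of $C$. Since $R$ is a $p$-group, there is $j \ge 0$ with
$p^j\theta \neq 0 = p^{j+1}\theta$. Then $p^j\theta$ factors through $I/pI$, which is
the augmentation ideal $J$ of $\F_p[W]$. Let $r \ge 1$ be maximal such that the image
$Z$ of $J^r$ under $p^j\theta$ is nonzero. Then $Z$ is centralized by $W$, so that
$Z \le Z(P) \cap X$. Moreover $Z$ is a quotient of the $C$-module $J^r/J^{r+1}$. By
\eqref{eq:gr} statement (b) holds.
\epr

\section{Bounded modules} \label{sec:bounded}

We now turn to Theorem~\ref{thm:linear}. We prove it in a form which is inherited by
subgroups, so that we are free to enlarge the acting group.

\begin{defn}
A finite dimensional $kK$-module is \emph{$N$-bounded} if it has a series of
submodules in which every factor is spanned by vectors whose $K$-orbits have size at
most $N$. An $\F_pK$-module $M$ is $N$-bounded if $M \otimes k$ is.
\end{defn}

\begin{lem} \label{lem:bounded}
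The following are true:
\begin{enumerate}
\item[(a)] The property of being $N$-bounded is preserved under restriction to
  subgroups, under quotients and under extensions of modules.
\item[(b)] The tensor product of an $N$-bounded and an $N'$-bounded module is
  $NN'$-bounded.
\item[(c)] A nonzero $N$-bounded $\F_pK$-module $M$ contains a nonzero vector whose
  orbit has size at most $N$.
\end{enumerate}
\end{lem}

\pr
Parts (a) and (b) are immediate from the definition. In (c), the first nonzero term of
the series contains a nonzero vector of $M \otimes k$ which is fixed by a subgroup $B$
of index at most $N$. As $C_{M\otimes k}(B)=C_M(B) \otimes k$, we get $C_M(B) \neq 0$.
\epr

In a tensor product the scalars of the factors combine to a single scalar. The next
definition allows us to count them only once.

\begin{defn}
Let $s$ be prime to $p$. A $kH$-module has \emph{$s$-weight at most $\lambda$} if it is
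spanned by an $H$-invariant set which is a union of at most $\lambda$ orbits of $\mu_s$.
\end{defn}

\begin{rem} \label{rem:weight}
Let $Z$ be an irreducible $kH$-module and let $B \le H$ stabilize a line $kv$ of $Z$,
acting on it through $\mu_s$. Then the set $\mu_s v^H$ shows that $Z$ has $s$-weight at
most $|H:B|$. If $B/O_p(B)$ is abelian of exponent dividing $s$, then such a line exists
in every $Z$.
\end{rem}

For the rest of the paper $W_1 \neq 0$ is an $\F_p$-space of order $w$ and
$H \le \GL(W_1)$. A group $A \le S_n$ acts on the \emph{colorings} of $\{1,\dots,n\}$,
that is, on the maps from this set to a set of colors. The group $H \wr A$ acts on
$W_1^n$.

\begin{lem} \label{lem:wreath}
Suppose that $T(W_1) \otimes k$ has a series of $H$-submodules whose factors
$Z_1,\dots,Z_L$ have $s$-weights at most $\lambda_1,\dots,\lambda_L$. Then $T(W_1^n)$ is
$N$-bounded for $H \wr A$, where
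\[
N = s \cdot \max_c \, |c^A| \prod_{i=1}^n \lambda_{c(i)}
\]
and $c$ runs through the colorings with colors $1,\dots,L$. In particular, if $A$ is
solvable and $\lambda_\ell \le \lambda$ for all $\ell$, where
\begin{equation} \label{eq:crit}
s\lambda < w \quad \text{and} \quad 3\lambda \le w,
\end{equation}
then $T(W_1^n)$ is $(w^n-1)$-bounded.
\end{lem}

\pr
Let $M_1 < \dots < M_L$ be the given series, with $Z_\ell=M_\ell/M_{\ell-1}$. We have
$T(W_1^n)=T(W_1)^{\otimes n}$, where $A$ permutes the factors. Filter this module, over
$k$, by the sums of the spaces $M_{c(1)} \otimes \dots \otimes M_{c(n)}$ with
$\sum_i c(i) \le t$. The terms of the filtration are invariant under $H \wr A$, and its
factors are direct sums of the spaces $Z_{c(1)} \otimes \dots \otimes Z_{c(n)}$. Let
$\Omega_\ell \subseteq Z_\ell$ be a spanning set as in the definition of the weight. For
fixed $c$ the tensors $v_1 \otimes \dots \otimes v_n$ with $v_i \in \Omega_{c'(i)}$ and
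$c' \in c^A$ form an invariant set of size at most $s|c^A|\prod_i\lambda_{c(i)}$. These
sets span the factors, which proves the first claim. Under \eqref{eq:crit} we get
$N \le s\lambda(3\lambda)^{n-1}<w^n$ from Theorem~\ref{thm:orders}~(a).
\epr

\begin{defn}
We call $H \le \GL(W_1)$ \emph{admissible} if
\begin{enumerate}
\item[(1)] $T(W_1^n)$ is $(w^n-1)$-bounded for $H \wr A$ whenever $n \ge 1$ and
  $A \le S_n$ is transitive and solvable, and
\item[(2)] $\Lambda^2W_1$ is $(w-1)$-bounded for $H$, in case $p$ is odd.
\end{enumerate}
\end{defn}

\begin{prop} \label{prop:toprim}
Suppose that, for every $W_1$, each primitive maximal solvable subgroup of $\GL(W_1)$
is admissible. Then $T(W)$ and $\Lambda^2W$ are $(|W|-1)$-bounded for every solvable
group $K$ and every finite $\F_pK$-module $W \neq 0$.
\end{prop}

\pr
We use induction on $\dim W$. For $p=2$ the module $\Lambda^2W$ is a direct summand of
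$T(W)$ and needs no separate argument.

Suppose that $W$ has a proper nonzero submodule $W'$, and put $W'':=W/W'$. Filtering
$T(W)$ by the powers of the ideal generated by $W'$ gives the graded module
$T(W') \otimes T(W'')$. Similarly $\Lambda^2W$ has a series with factors $\Lambda^2W'$,
$W' \otimes W''$ and $\Lambda^2W''$. So the claim follows from Lemma~\ref{lem:bounded}.

Now let $W$ be irreducible. Choosing a system of imprimitivity with blocks of least
dimension, we can write $W=W_1 \oplus \dots \oplus W_n$ such that the image of $K$ lies
in $H \wr A$, where $H \le \GL(W_1)$ is primitive and solvable and $A \le S_n$ is
transitive and solvable. We may enlarge $H$ to a maximal solvable subgroup of
$\GL(W_1)$. Then (1) gives the claim for $T(W)$. If $p$ is odd we write
\[
\Lambda^2W = \bigoplus_i \Lambda^2W_i \ \oplus \ \bigoplus_{i<j} W_i \wedge W_j .
\]
The first sum is $n(w-1)$-bounded by (2), and $n(w-1)<w^n$. The second sum is spanned by
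the invariant set of all $u \wedge v$ with $u$ and $v$ nonzero vectors of different
blocks. This set has at most $\binom{n}{2}(w-1)^2$ elements. Since $w \ge 3$ we have
$\binom{n}{2} \le w^{n-2}$ for $n \ge 2$, and the claim follows.
\epr

\section{Semilinear groups} \label{sec:semi}

\begin{prop} \label{prop:semi}
Let $q=p^a$. The group $H=\GaL_1(q)$ acting on $W_1=\F_q$ is admissible.
\end{prop}

\pr
(1) Let $W:=W_1^n$. The space $W \otimes_{\F_p} \F_q$ has a basis $v_{ij}$, where
$1 \le i \le n$ and $j \in \Z/a\Z$, with the following properties. The element
$(t_1,\dots,t_n) \in (\F_q^\times)^n$ multiplies $v_{ij}$ by $t_i^{p^j}$. The complement
$\Gamma:=C_a \wr A$ of $(\F_q^\times)^n$ in $H \wr A$ permutes the basis. The Frobenius
automorphism $\varphi$ of the field of scalars commutes with $H \wr A$ and permutes the
basis in the same way as an element of $\Gamma$.

For an orbit $\sigma$ of $\la\varphi\ra$ on the monomial basis of $T(W) \otimes \F_q$, let
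$T_\sigma$ be the set of $\varphi$-fixed vectors in the $\F_q$-span of $\sigma$. By Galois
descent $T(W)=\bigoplus_\sigma T_\sigma$ and $|T_\sigma|=p^{|\sigma|}$. The group $H \wr A$
permutes the spaces $T_\sigma$. Let $\mathcal{O}$ be the $\Gamma$-orbit of monomials which
contains $\sigma$. As $(p^t-1)/t$ increases with $t$, the orbit of a nonzero vector of
$T_\sigma$ has size at most
\begin{equation} \label{eq:semi}
\sum_{\sigma' \subseteq \mathcal{O}} (p^{|\sigma'|}-1) \le \frac{q-1}{a}\,|\mathcal{O}|.
\end{equation}
We have to show that this is less than $q^n$.

By Theorem~\ref{thm:orders}~(a) we have $|\mathcal{O}| \le a^n3^{n-1}$. So
\eqref{eq:semi} is at most $(q-1)^n$ if $3a \le q-1$. This leaves $q \in \{2,3,4,8\}$, where
we use that all monomials in $\mathcal{O}$ have the same degree. In general this gives
$|\mathcal{O}| \le q^n/p$, which suffices for $q=2,3,4$ since then $(q-1)/a<p$. For $q=8$ it
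gives $|\mathcal{O}| \le \binom{3n}{\lfloor 3n/2 \rfloor} \le \frac38 \cdot 8^n$, so that
\eqref{eq:semi} is at most $\frac78 \cdot 8^n$.

\medskip

(2) The map $u \otimes v \mapsto (uv^{p^j})_{0 \le j<a}$ identifies
$W_1 \otimes_{\F_p} W_1$ with a direct sum of $a$ modules for $H$, each of order $q$. Hence
$W_1 \otimes W_1$ is $(q-1)$-bounded, and so is its quotient $\Lambda^2W_1$.
\epr

\section{Primitive groups} \label{sec:prim}

\emph{We assume throughout this section and the next that $H$ is a primitive maximal
solvable subgroup of $\GL(W_1)$.}

\medskip

The structure of primitive solvable linear groups is well known; see
\cite[Corollary~1.10]{MW} and \cite[Theorem~2.2]{Yang}. We need the following facts.

\begin{thm} \label{thm:structure}
Every abelian normal subgroup of $H$ is cyclic, and $H$ has normal subgroups
$U \le E \le D$ with the following properties:
\begin{enumerate}
\item[(a)] $U$ is cyclic and spans a field $\F_q \subseteq {\rm End}(W_1)$, where $q=p^a$.
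  We have $D=C_H(U)$, and $|H:D|$ divides $a$.
\item[(b)] $E$ is a central product of $U$ and extraspecial groups of orders
  $r_i^{1+2n_i}$, whose centers lie in $U$, for distinct primes $r_i$. We have $C_H(E)=U$.
\item[(c)] $D/E$ acts faithfully and completely reducibly on $E/U$, and this action embeds
  it in $\prod_i \Sp_{2n_i}(r_i)$.
\item[(d)] $w=q^{eb}$ for some integer $b \ge 1$, where $e:=\prod_i r_i^{n_i}$.
\end{enumerate}
\end{thm}

The group $H\F_q^\times$ is solvable, so $\F_q^\times \le H$ by maximality, and then
$U=\F_q^\times$ by (b). Every prime divisor of $e$ divides $q-1$. We write $d:=|D:E|$. If $e$
is a power of a prime $r$, then (c) implies that $O_r(D/E)=1$. We have $d \le e^{9/2}/2$ for
$e>1$ by Theorem~\ref{thm:orders}~(b), and for small $e$ we have the bounds in
Table~\ref{tab:d}. For $e=4$ the entry is the largest order of a solvable subgroup of
$\Sp_4(2) \cong S_6$. For $e=9$ it follows from the fact that the proper subgroups of
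${\rm PSp}_4(3)$ have index at least $27$; see \cite{Atlas}. The other entries are the
orders of the groups in (c).

\begin{table}[!ht]
\caption{Upper bounds for $d$.} \label{tab:d}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$e$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$ & $9$ \\ \hline
$d \le$ & $6$ & $24$ & $72$ & $120$ & $144$ & $336$ & $1920$ \\ \hline
\end{tabular}
\end{center}
\end{table}

\begin{lem} \label{lem:cases}
One of the following holds:
\begin{enumerate}
\item[(a)] $H=\GaL_1(w)$.
\item[(b)] There is $B \le H$ such that $B/O_p(B)$ is abelian of exponent dividing $s$ and
  $|H:B| \le \lambda$, where $s$ is prime to $p$ and $s,\lambda$ satisfy \eqref{eq:crit}.
\item[(c)] $a=b=1$, $2 \le e \le 4$, $p \ge 5$ and $p$ does not divide $|H|$.
\item[(d)] $a=b=1$, $p=3$ and $e \in \{2,4\}$.
\end{enumerate}
\end{lem}

\pr
If $e=b=1$, then (a) holds. If $e=1$ and $b \ge 2$, then $D=U$, and (b) holds with $B=U$,
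$\lambda=a$ and $s=q-1$. So let $e>1$.

In each extraspecial factor of $E$ choose an abelian subgroup of order $r_i^{1+n_i}$, which we
take to be elementary abelian if $r_i$ is odd. Together with $U$ these generate an abelian group
$B_0$ with $|H:B_0| \le aed$. Its exponent divides
\[
s_0:=\begin{cases} q-1 & \text{if $e$ is odd or } q \equiv 1 \!\!\pmod 4,\\
2(q-1) & \text{otherwise.}\end{cases}
\]
As $s_0 \ge 3$, statement (b) holds for $B_0$ as soon as
\begin{equation} \label{eq:generic}
s_0\,aed < q^{eb}.
\end{equation}
We first check \eqref{eq:generic} with $b=1$, using $a \le q/2$ where convenient.

\begin{itemize}
\item Let $e=2$ and $a \ge 2$. If $a$ is even it suffices that $12a \le q$, and if $a$ is odd
  that $24a \le q$. This holds unless $q \in \{9,27\}$.
\item Let $e=3$. It suffices that $72a \le q^2$, which holds unless $q \in \{4,7,16\}$.
\item Let $e=4$. For $q=9$ the inequality reads $4608<6561$, and for $q \ge 11$ we have
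  $576a \le q^3$.
\item Let $e=5,6,7$. Then $q \ge 11,7,8$, respectively, and $ed \le q^{e-2}$, which suffices.
\item Let $e \ge 8$. If $q \ge 7$, then $ed \le e^{11/2}/2 \le q^{e-2}$. If $q=5$, or if $q=3$
  and $e \ge 16$, then the left hand side is at most $2e^{11/2}<q^e$. If $q=4$ and $e \ge 27$,
  then it is at most $3e^{11/2}<4^e$. If $q=4$ and $e=9$, then it is at most $103680<4^9$.
\end{itemize}
It remains to consider $e=2$ with $a=1$, and the pairs
\[
(e,q)=(2,9),\ (2,27),\ (3,4),\ (3,7),\ (3,16),\ (4,3),\ (4,5),\ (4,7),\ (8,3).
\]
In all these cases the same bounds give $s_0aed<q^{2e}$, so we may assume that $b=1$.

If $e=2$ and $a=1$, then $|H|$ divides $24(p-1)$, and (c) or (d) holds. For $(3,7)$ and $(4,7)$
we have (c), and for $(4,3)$ we have (d). For $(4,5)$ we have (c) unless $5$ divides $d$. In
that case the solvable group $D/E \le S_6$ has order at most $20$, and \eqref{eq:generic}
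holds because $320<625$. For the other five pairs we show that either \eqref{eq:generic} holds
or there is a subgroup $B$ with the parameters in Table~\ref{tab:B}, all of which satisfy
\eqref{eq:crit}.

\begin{table}[!ht]
\caption{Parameters of the subgroups $B$.} \label{tab:B}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$(e,q)$ & $(2,9)$ & $(2,27)$ & $(3,4)$ & $(3,16)$ & $(8,3)$ \\ \hline
$\lambda$ & $8$ & $12$ & $18$ & $36$ & $2048$ \\
$s$ & $8$ & $26$ & $3$ & $45$ & $2$ \\
$w$ & $81$ & $729$ & $64$ & $4096$ & $6561$ \\ \hline
\end{tabular}
\end{center}
\end{table}

\emph{The pairs $(2,9)$ and $(2,27)$.} If $3$ does not divide $d$, then $d=1$ since
$O_2(D/E)=1$, and \eqref{eq:generic} holds. Otherwise let $S$ be a Sylow $3$-subgroup of $D$ and
$B:=N_D(S)$. As $U$ is central in $D$ and $|D:U| \in \{12,24\}$, we have $|D:B| \le 4$. The group
$B$ stabilizes the line of fixed vectors of $S$ in $\F_q^2$ and so is triangular. Hence we can
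take $\lambda=4a$ and $s=q-1$.

\medskip

\emph{The pairs $(3,4)$ and $(3,16)$.} If $d$ is odd, then $d=1$ since $O_3(D/E)=1$, and
\eqref{eq:generic} holds. Otherwise $D/E \le \SL_2(3)$ has a normal Sylow $2$-subgroup, which
contains $-1$. Let $S$ be a Sylow $2$-subgroup of $D$ and $B:=N_D(S)$. The Frattini argument gives
$D=EB$, and $B \cap E=C_E(S)=U$. So $|H:B| \le 9a$. The group $B/S$ is an extension of the central
subgroup $U$ by a group of order at most $3$. It is therefore abelian of exponent dividing
$3(q-1)$. For $q=4$ its exponent is $3$: an element of order $9$ acts irreducibly on $\F_4^3$,
whereas $B$ stabilizes the space of fixed vectors of $S$.

\medskip

\emph{The pair $(8,3)$.} Here $Y:=H/E$ is a solvable subgroup of $\Sp_6(2)$ with $O_2(Y)=1$. We
have $|\Sp_6(2)|=2^9 \cdot 3^4 \cdot 5 \cdot 7$, and its Sylow $3$-subgroup is $C_3 \wr C_3$. So
$O_3(Y)$ is generated by three elements. Note that $|\GL_3(3)|=2^5 \cdot 3^3 \cdot 13$.

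An element of $Y$ of order $5$ or $7$ therefore centralizes $F(Y)$, and so it generates a normal
subgroup of $Y$. The normalizers in $\Sp_6(2)$ of the subgroups of orders $5$ and $7$ have orders
$120$ and $42$; see \cite{Atlas}. In this case \eqref{eq:generic} holds because $3840<6561$.
Otherwise $Y$ is a $\{2,3\}$-group and $F(Y)=O_3(Y)$. Then $Y/O_3(Y)$ embeds in $\GL_3(3)$, so a
Sylow $2$-subgroup of $Y$ has order at most $32$. We take $B:=U \times S$, where $S$ is a Sylow
$3$-subgroup of $H$, and obtain $|H:B| \le 64 \cdot 32$.
\epr

\begin{lem} \label{lem:coprime}
Suppose that $a=1$ and that $p$ does not divide $|H|$. Then every composition factor of
$T(W_1) \otimes k$ has $(p-1)$-weight at most $(w-1)/(p-1)$.
\end{lem}

\pr
Let $Z$ be a nontrivial composition factor. By \eqref{eq:gr} and Maschke's theorem, $Z$ is a
quotient of the permutation module on the orbit of some $0 \neq v \in W_1$. Hence the stabilizer
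$H_v$ fixes a nonzero vector of $Z$. The central subgroup $U=\F_p^\times$ acts on $Z$ by scalars in
$\mu_{p-1}$, and $UH_v$ has index $|v^H|/(p-1)$ in $H$. Now apply Remark~\ref{rem:weight}.
\epr

\begin{lem} \label{lem:wedge}
Suppose that $p$ is odd and $a=b=1$. If $e \le 3$, or if $e=4$ and $d(p-1)<p^4$, then
$\Lambda^2W_1$ is $(w-1)$-bounded.
\end{lem}

\pr
If $e \le 3$, then $|\Lambda^2W_1| \le w$ and there is nothing to prove. Let $e=4$. Since $-1$ acts
trivially on $\Lambda^2W_1$, the group $E$ acts on it as an abelian group of exponent dividing
$p-1$. So $\Lambda^2W_1$ is spanned by eigenvectors of $E$, and the $H$-orbit of such a vector has
size at most $d(p-1)$.
\epr

\begin{prop} \label{prop:generic}
In the cases {\rm (a)}, {\rm (b)} and {\rm (c)} of Lemma~\ref{lem:cases} the group $H$ is admissible.
\end{prop}

\pr
Case (a) is Proposition~\ref{prop:semi}. In case (b) every irreducible $kH$-module has $s$-weight
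at most $\lambda$ by Remark~\ref{rem:weight}. So (1) follows from Lemma~\ref{lem:wreath}. Moreover
every $kH$-module is $s\lambda$-bounded, which gives (2). In case (c) the numbers $s=p-1$ and
$\lambda=(w-1)/(p-1)$ satisfy \eqref{eq:crit}. So (1) follows from Lemmas~\ref{lem:coprime}
and~\ref{lem:wreath}, and (2) follows from Lemma~\ref{lem:wedge} because $72(p-1)<p^4$.
\epr

\section{The exceptional groups in characteristic three} \label{sec:exc}

In this section we deal with case (d) of Lemma~\ref{lem:cases}, so that $w=9$ or $w=81$.

\subsection{Colorings}

Suppose that every color $\ell$ carries a positive number $\rho_\ell$, which we call its
\emph{mass}. The mass of a coloring $c$ of $\{1,\dots,n\}$ is $\rho(c):=\prod_i\rho_{c(i)}$.

\begin{lem} \label{lem:color}
Let $A \le S_n$ be transitive and solvable. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] All masses are at most $32/81$, and at most two colors have mass greater than $24/81$.
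\item[(b)] There are five colors, of masses $4/9$, $4/9$, $3/9$, $1/9$, $1/9$.
\end{enumerate}
Then $|c^A|\,\rho(c) \le 4/9$ for every coloring $c$.
\end{lem}

\pr
This is clear for $n=1$. By Theorem~\ref{thm:orders}~(a) the conclusion also holds, for every $n$,
when all masses are at most $1/3$.

Let $n>1$ and choose a block of $A$ of least size $m>1$. Then $A \le A_1 \wr A_2$, where $A_1$ is a
primitive solvable group of degree $m$ and $A_2$ is a transitive solvable group of degree $n/m$. If
$m \le 4$ we replace $A_1$ by $S_m$. As \emph{new colors} we take the orbits $\mathcal{O}$ of $A_1$ on
the colorings of $m$ points, and we give $\mathcal{O}$ the mass $|\mathcal{O}|\rho(c_1)$, where
$c_1 \in \mathcal{O}$. Then $c$ induces a coloring $c'$ of the blocks by new colors, and
\[
|c^A|\,\rho(c) \le |c'^{A_2}|\,\rho(c').
\]
For $m \ge 7$ we have $|A_1|(4/9)^m \le 1/3$. Indeed, for $m=7,8,9$ the left hand side is less than
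$0.15$, $0.26$, $0.30$, and for $m \ge 11$ it is at most $m^{13/4}(4/9)^m<0.325$. So all new masses
are at most $1/3$ in this case, and we may assume that $m \le 5$.

\medskip

(a) We show that again all new masses are at most $1/3$. For $m=2$ they are at most
$2(32/81)^2<0.32$, and for $m=5$ at most $20(32/81)^5<0.2$. For $m=3$ and $m=4$ we distinguish whether
or not the $m$ colors are pairwise different, and obtain the bounds
\[
\frac{\max\{6 \cdot 32^2 \cdot 24,\ 3 \cdot 32^3\}}{81^3}<0.28
\qquad \text{and} \qquad
\frac{\max\{24 \cdot 32^2 \cdot 24^2,\ 12 \cdot 32^4\}}{81^4}<0.33 .
\]

(b) Let $m=5$. If at least three colors occur, then the new mass is at most
$20 \cdot 4^4 \cdot 3/9^5$. Otherwise the orbit has at most $10$ elements and the new mass is at most
$10 \cdot 4^5/9^5$. Both numbers are less than $1/3$.

For $m \le 4$ the new colors are the multisets of $m$ old colors. Call the old colors of masses $4/9$,
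$4/9$, $3/9$, respectively, $\alpha$, $\beta$, $\gamma$. Table~\ref{tab:mass} lists the largest new
masses. In each row they satisfy the hypothesis of (a), so the claim follows by applying (a) to $A_2$.
\epr

\begin{table}[!ht]
\caption{The largest new masses in Lemma~\ref{lem:color}~(b).} \label{tab:mass}
\begin{center}
\begin{tabular}{|c|l|l|l|}
\hline
$m$ & Heaviest multisets & Their mass & All other masses \\ \hline
$2$ & $\alpha\beta$ & $32/81$ & $\le 24/81$ \\
$3$ & $\alpha\beta\gamma$ & $288/729$ & $\le 192/729$ \\
$4$ & $\alpha\alpha\beta\gamma$, \ $\alpha\beta\beta\gamma$ & $2304/6561$ & $\le 1728/6561$ \\ \hline
\end{tabular}
\end{center}
\end{table}

We apply this lemma to the colorings in Lemma~\ref{lem:wreath}, with $s=2$ and
$\rho_\ell:=\lambda_\ell/w$. If these masses satisfy (a) or (b), then $N \le \frac89 w^n$, and so
condition (1) of admissibility holds.

\subsection{The module of order $9$} \label{subsec:9}

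\begin{prop} \label{prop:9}
The group $H=\GL_2(3)$ is admissible.
\end{prop}

\pr
The modules $T^0(W_1),\dots,T^4(W_1)$ have dimensions $1,2,3,2,1$. A module of dimension $1$ or $2$
over $\F_3$ has $2$-weight at most $1$ or $4$, respectively. The module $T^2(W_1)=\Sym^2(W_1)$ is
spanned by the six irreducible quadratic forms
\[
\pm(u^2+v^2), \qquad \pm(u^2+uv-v^2), \qquad \pm(u^2-uv-v^2)
\]
in a basis $u,v$ of $W_1$. So it has $2$-weight at most $3$. Hence (1) follows from
Lemma~\ref{lem:color}~(b), and (2) follows from Lemma~\ref{lem:wedge}.
\epr

The irreducible modules of $\GL_2(3)$ over $k$ are the modules $\Sym^j(k^2) \otimes \det^i$ with
$0 \le j \le 2$ and $0 \le i \le 1$. By the above they have $2$-weight at most $1$, $4$, $3$ for
$j=0,1,2$, respectively.

\subsection{The modules of order $81$}

Let $p=3$, $a=b=1$ and $e=4$. Then $U=\{\pm1\}$ and $E$ is extraspecial of order $32$. The group $H/E$
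embeds in ${\rm O}_4^+(2)$ or in ${\rm O}_4^-(2)$, according to the type of $E$.

\begin{prop} \label{prop:plus}
If $E$ is of plus type, then $H$ is admissible.
\end{prop}

\pr
We have $E \cong Q_8 \circ Q_8$, and $W_1$ is its unique faithful irreducible module
$\F_3^2 \otimes \F_3^2$. The normalizer of $E$ in $\GL(W_1)$ has order at most
$32 \cdot |{\rm O}_4^+(2)|=2304$. It contains the image of $\GL_2(3) \wr C_2$, which is solvable of this
order. So $H$ is this image.

An irreducible module of $\GL_2(3) \wr C_2$ over $k$ is either one of the two extensions of a module
$Y \otimes Y$, or it is induced from a module $Y \otimes Y'$ with $Y \not\cong Y'$. Here $Y$ and $Y'$ are
irreducible modules of $\GL_2(3)$. Taking tensor products of the spanning sets from
Section~\ref{subsec:9}, we see that its $2$-weight is at most $24$, unless it is induced and
$\dim Y=\dim Y'=2$. In the latter case we call the module \emph{heavy}. A heavy module has dimension $8$
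and $2$-weight at most $32$. So every $kH$-module is $64$-bounded, and (2) holds.

The scalar $-1 \in H$ acts as $-1$ on a heavy module. Hence heavy composition factors can occur only in
$T^r(W_1)$ for $r=1,3,5,7$, and these modules have dimensions $4,16,16,4$. Let $\tau \in H$ interchange the
two tensor factors. The eigenvalues of $\tau$ on $W_1$ are $1,1,1,-1$. So the value at $\tau$ of the Brauer
character of $T^r(W_1)$ is the coefficient of $t^r$ in $(1+t+t^2)^3(1-t+t^2)$, which is $4$ for $r=3$ and
for $r=5$. The Brauer character of a heavy module vanishes at $\tau$. Therefore each of $T^3(W_1)$ and
$T^5(W_1)$ has at most one heavy composition factor, and $T(W_1)$ has at most two. Now (1) follows from
Lemma~\ref{lem:color}~(a).
\epr

\begin{prop} \label{prop:minus}
If $E$ is of minus type, then $H$ is admissible.
\end{prop}

\pr
The group ${\rm O}_4^-(2) \cong S_5$ acts on $E/U$ as on the vectors of even weight in $\F_2^5$. The five
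vectors of weight $4$ are the images of the noncentral involutions of $E$. If $H/E$ fixed one of them, then
$H$ would have a normal Klein four group. If $H/E$ had an orbit of length $2$ on them, then this orbit would
span a submodule which is not completely reducible. Both are excluded by Theorem~\ref{thm:structure}. So $H/E$
is a transitive solvable subgroup of $S_5$, and hence lies in the Frobenius group of order $20$. In particular
$3$ does not divide $|H|$, and (2) follows from Lemma~\ref{lem:wedge}. For $n=1$ condition (1) follows from
Lemmas~\ref{lem:coprime} and~\ref{lem:wreath}.

Let $S$ be a Sylow $2$-subgroup of $H$. Then $|H:S|=5$ and $S/E$ is cyclic of order at most $4$. We claim that
$S$ has exponent at most $8$. This is clear for elements of order at most $2$ modulo $E$. If $g \in S$ maps to a
$4$-cycle, then $g^4U \in E/U$ is fixed by this cycle, so it is zero or has weight $4$. Hence $g^8=1$.

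The irreducible $kE$-modules have dimension $1$ or $4$, and there is only one of dimension $4$. It extends to
$S$, as $S/E$ is cyclic. By Clifford theory all irreducible $kS$-modules have dimension at most $4$, and they are
monomial. So every irreducible $kH$-module contains a line which is stabilized by a subgroup of index at most $4$
in $S$. By Remark~\ref{rem:weight} its $8$-weight is at most $20$. Lemma~\ref{lem:wreath} now gives
$N \le 8\,|A|\,20^n$. This is less than $81^n$ for all $n \ge 2$, as we see from $|A| \le n!$ for $n=2,3$ and from
$|A| \le 3^{n-1}$ for $n \ge 4$.
\epr

\subsection{Proof of Theorems \ref{thm:main}, \ref{thm:descent} and \ref{thm:linear}}

\pr (of Theorem~\ref{thm:linear})
By Lemma~\ref{lem:cases} and Propositions~\ref{prop:generic}, \ref{prop:9}, \ref{prop:plus} and \ref{prop:minus},
every primitive maximal solvable linear group over $\F_p$ is admissible. So $T(W)$ and $\Lambda^2W$ are
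$(|W|-1)$-bounded by Proposition~\ref{prop:toprim}. The theorem follows from Lemma~\ref{lem:bounded}~(a) and (c).
\epr

\pr (of Theorem~\ref{thm:descent})
Let $P \le O_p(G)$ be a hook for $x$ and put $C:=C_G(x)$ and $X:=\la x^G\ra$. Since $C$ is solvable,
Theorem~\ref{thm:linear} shows that statement (b) of Proposition~\ref{prop:hook} implies statement (a). So there is
$1 \neq z \in Z(P) \cap X$ with $|z^C|<|P:C_P(x)|$, and $|z^G|<|x^G|$ by Lemma~\ref{lem:red}.

Now let $G$ be solvable and choose $1 \neq z \in O_p(G) \cap X$ with $|z^G|$ least. Then $|z^G|<|x^G|$. If $z$ did not
centralize $O_p(G)$, then the first part, applied to $z$, would contradict this choice.
\epr

\pr (of Corollary~\ref{cor:main} and Theorem~\ref{thm:main})
As $G$ is solvable we have $C_G(F(G))=Z(F(G))$. So an element outside $Z(F(G))$ fails to centralize some $O_p(G)$, and
part (a) of the corollary follows from Theorem~\ref{thm:descent}. Theorem~\ref{thm:main} is the case $N=G$ of (a),
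because the noncentral elements are the nonidentity elements when $Z(G)=1$. If a small element does not centralize
$O_p(G)$, then the $p$-element $z \neq 1$ given by Theorem~\ref{thm:descent} is central. This proves (b). Finally (c)
follows by applying (a) to the normal subgroup $V$ of $V \rtimes G$.
\epr

\begin{rem} \label{rem:nonsolv}
Let $p$ be odd and $W=\F_p^4$. Let $P=W \times \Lambda^2W$ with the multiplication
$(u,\xi)(v,\eta)=(u+v,\,\xi+\eta+\frac12 u \wedge v)$, and let $G=P \rtimes \GL(W)$. Then $O_p(G)=P$, and the class of
$x=-1 \in \GL(W)$ has size $p^4$. The two orbits of $\GL(W)$ on the nonzero vectors of $\Lambda^2W$ have sizes
$(p^2+1)(p^3-1)$ and $p^2(p-1)(p^3-1)$. The classes in $P \setminus Z(P)$ have size at least $p^3(p^4-1)$. All these
numbers exceed $p^4$. So solvability cannot be omitted from Theorem~\ref{thm:descent} or from Theorem~\ref{thm:linear}.
\end{rem}

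\end{document}
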